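\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Relations on $\M_{g,n}(B\Z_r)$ in degrees below the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clader's relations on the moduli space of stable maps to $B\Z_r$ lie in degrees $d>g-1+\frac1r\sum a_i$. For $r=2$ and $r=3$, we prove explicit relations in the Chow ring in all degrees $d>\frac{r-1}{r}(g-1+\frac n2)$, where $n$ is the number of branch points. Below the genus, they do not follow from Clader's relations or from relations on $\M_{g,n}$. For unramified covers, we determine the best uniform bound $d>c(g-1)$ for relations of this kind for every $r$, and the exact range in each genus for even $r$.
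\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\HH_{g,\ba}=\M_{g,\ba}(B\Z_r,0)$ parameterizes $\Z_r$-covers of stable genus-$g$ curves with monodromies $a_1,\ldots,a_n\in\{0,\ldots,r-1\}$ at the markings. Its boundary strata refine those of $\M_{g,n}$, so it has more tautological classes, and one can ask what further relations these satisfy.

Clader \cite{Clader} found such relations by expanding, via Chiodo's formula \cite{Chiodo}, the Chern classes of the vector bundle $R^1\pi_*\mathcal L$ past its rank. Here $\mathcal L$ is the universal nontrivial $r$-torsion line bundle, and the relations hold in degrees
\begin{equation}\label{old}
d>g-1+\frac1r\sum_{i=1}^n a_i .
\end{equation}
They led to the double ramification relations \cite{CJ}, which were later extended to the Picard stack \cite{BHPSS} and lie in degrees $d>g$. These Chern classes give nothing below the genus: for $n=0$ they are nonzero for all $d\le g-1$, as one sees by attaching $g-1$ elliptic tails to a cover of an elliptic curve. Pixton's $3$-spin relations \cite{PPZ,JandaChow} begin near degree $g/3$, but they do not see the cover. One can also pull them back from the covering curve, which for $n=0$ requires $d>\frac r3(g-1)$.

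We go below both bounds for $r=2$ and $r=3$. For $r\le 3$, put $\mu=(r+1)/12$ and
\[
A_0(z)=\sum_{k\ge0}\frac{(\mu)_k(1-\mu)_k}{k!}z^k,\qquad
A_1(z)=\sum_{k\ge0}\frac{(-\mu)_k(1+\mu)_k}{k!}z^k,\qquad A_{1/2}(z)=1,
\]
where $(x)_k=x(x+1)\cdots(x+k-1)$. Set $b_i=\frac12$ if $a_i\ne0$, and choose $b_i\in\{0,1\}$ if $a_i=0$. Summing over stable graphs, define
\begin{equation}\label{R}
\R_{g,\ba,\bb}=\sum_\Gamma\ \sum_{\zeta:V(\Gamma)\to\{\pm1\}}
\Big[\Gamma,\ \prod_v w_v\,\kappa_v\big(A_0(\zeta_vz)\big)\prod_{i}\zeta_i^{\lfloor b_i\rfloor}A_{b_i}(\zeta_i\psi_i)\prod_e\Delta_e\Big].
\end{equation}
Here $\zeta_i$ is the sign of the vertex carrying the $i$th marking. The vertex weight is $w_v=1$ if $\zeta_v=1$. If $\zeta_v=-1$, it is $(-1)^{g(v)-1}r^{g(v)}$ where the cover is trivial over $v$, and zero elsewhere. The edge factor is zero where the node is ramified, and otherwise
\[
\Delta_e=\frac{\zeta+\zeta'-\zeta'A_0(\zeta\psi)A_1(\zeta'\psi')-\zeta A_1(\zeta\psi)A_0(\zeta'\psi')}{2(\psi+\psi')},
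\]
with the signs and psi classes of the two ends of $e$. The remaining notation is reviewed in Section \ref{covers}. For $r=1$, this is Pixton's formula. Our main result is the following.

\begin{theorem}\label{main}
Let $r\in\{2,3\}$ and $2g-2+n>0$. The degree-$d$ part $\R^d_{g,\ba,\bb}$ of \eqref{R} vanishes in $A^d(\HH_{g,\ba})$ whenever
\[
d>D:=\frac{r-1}{r}\Big(g-1+\sum_{i=1}^n b_i\Big).
\]
\end{theorem}

For $r=2$ and no $b_i$ equal to $1$, the bound is exactly half of \eqref{old}. For example, $g=2$, $n=0$, $d=1$ gives
$\delta_0'+6\delta_0''-3\delta_0^{\rm ram}+12\delta_1-8\delta_{1:1}=0$
on the space of Prym curves, whose Chow ring was computed by Krug \cite{Krug}.

Clader remarked that her relations are not pullbacks because they involve the monodromy at a nonseparating node. We use a strong form of this condition. For $g\ge2$ and $q\in\Z_r$, let $\mathcal D_q$ be the boundary component with a nonseparating node of monodromy $q$ on which the cover stays connected when that node is cut. The coefficient $\alpha_q$ of $\mathcal D_q$ in a tautological relation is a polynomial in kappa and psi classes. Call the relation \emph{essential} if
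\[
\alpha_q\ne\alpha_0\quad\text{in } H^*(\Mo_{g-1,n+2})\quad\text{for some } q.
\]
An essential relation of degree less than $g$ lies outside the ideal generated by Clader's relations, all tautological relations pulled back from $\M_{g,n}$, and all tautological relations pushed forward from the boundary; see Section \ref{covers}.

\begin{theorem}\label{essential}
Let $r\in\{2,3\}$ and $g\ge2$. The relation $\R^d_{g,\ba,\bb}=0$ is essential for $D<d\le g-1$. For $0\le d\le\min(D,g-2)$, the class $\R^d_{g,\ba,\bb}$ is nonzero.
\end{theorem}

For any $r\ge2$, set $c_r=\frac12$ if $r$ is even, $c_r=\frac23$ if $r$ is an odd multiple of $3$, and $c_r=1$ if $r$ is prime to $6$.

\begin{theorem}\label{optimal}
Let $r\ge2$, $g\ge 2$ and $n=0$.
\begin{enumerate}
\item There is an essential relation in every degree $c_r(g-1)<d\le g-1$.
\item Every essential relation has degree $\frac12(g-1)<d\le g-1$. Thus, for even $r$, the range in {\rm(1)} is exact in every genus.
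\item There is no essential relation with $(g,d)=(4,2)$ if $r$ is odd, and none with $(g,d)=(2,1)$ if $r$ is prime to $6$.
\end{enumerate}
In particular, for every $r$, the constant $c_r$ is the smallest for which {\rm(1)} holds in all genera.
\end{theorem}

To prove Theorem \ref{main}, we apply the $3$-spin relations to the covering curve and deform the resulting theory until it acquires a singularity of type $A_3$ or $D_4$ with $\Z_r$-symmetry. The graph sums are a version, for the pointed covers of \cite{JKK}, of those of Givental and Teleman \cite{Givental,Teleman}. The idea of extracting relations from a nonsemisimple limit comes from \cite{PPZ,JandaDisc}. The same symmetries of $A_3$ and $D_4$ are used in \cite{LRZ} for a different purpose.

\subsection{Future work}
We expect the range in Theorem \ref{optimal}(1) to be exact in every genus for odd $r$ as well. We do not prove this: apart from the cases in (3), the degrees $\frac12(g-1)<d\le c_r(g-1)$ are left open.

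\subsection{Outline of the paper}
Section \ref{prelim} sets up graph sums for covers and expresses \eqref{R} through stationary phase expansions. Theorem \ref{main} is proved in Section \ref{proof}, and the other two theorems in Section \ref{sharp}.

\section{Preliminaries on cyclic covers and graph sums}\label{prelim}

\subsection{Tautological classes}\label{covers}
We work over $\C$, with rational or complex coefficients. Let $G=\Z_r$. By \cite{ACV}, $\HH_{g,\ba}$ is the smooth proper stack of admissible $G$-covers $P\to C$, where $P$ may be disconnected. Kappa and psi classes are those of $C$, pulled back by $\rho:\HH_{g,\ba}\to\M_{g,n}$. For a series $f(z)=f(0)\exp(\sum_{k\ge1}f_kz^k)$ and a vertex $v$ of a stable graph, put
\[
\kappa_v(f)=f(0)^{-(2g(v)-2+n(v))}\exp\Big(-\sum_{k\ge1}f_k\kappa_k\Big).
\]

Let $\iota_\Gamma:\HH_\Gamma\to\HH_{g,\ba}$ be the reduced base change of the gluing map of $\Gamma$. A point of $\HH_\Gamma$ determines a cover $P_v\to C_v$ for each vertex. The base change has multiplicity $m_\Gamma$, the product of the orders of the monodromies at the edges, and we write
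\[
[\Gamma,\alpha]=\frac1{|\Aut\Gamma|}\,\iota_{\Gamma*}(m_\Gamma\alpha).
\]
With this normalization, $[\Gamma,\rho^*\alpha]$ is the pullback of the corresponding class on $\M_{g,n}$. Restrictions to strata obey the usual excess formula, with a factor $-\psi-\psi'$ for each common edge.

A \emph{tautological relation} is a formal sum $\sum_\Gamma[\Gamma,\alpha_\Gamma]$ that vanishes in the Chow ring. Each $\alpha_\Gamma$ is an $\Aut\Gamma$-invariant, locally constant function on $\HH_\Gamma$ with values in polynomials in kappa and psi classes.

Suppose all vertices of $\Gamma$ have positive genus. Then the locus in $\HH_\Gamma$ with given monodromies and all $P_v$ connected is itself connected. Indeed, connected cyclic covers with given genus and monodromies form one family by Nielsen's theorem \cite{Nielsen}. The points above a marking are permuted transitively by dragging it along a nonseparating loop of monodromy $1$ and restoring the cover by a power of the Dehn twist about that loop. In particular, $\alpha_q$ is well defined.

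For a relation pulled back from $\M_{g,n}$, all $\alpha_q$ are equal. For a relation pushed forward from the boundary, all $\alpha_q$ vanish on $\Mo_{g-1,n+2}$. The product of any relation with a boundary class is of the second kind, so the inessential relations form an ideal. Since Clader's relations have degree at least $g$, this justifies the assertion made before Theorem \ref{essential}.

\subsection{Graph sums}
Until the end of Section \ref{proof}, let $r\le3$. We pass to the finite \'etale cover of $\HH_{g,\ba}$ on which a point of $P$ is chosen above each marking. Pullback to it is injective on Chow groups.

Let $S$ be a finite $G$-set, and let $S^q$ be the fixed set of $q\in G$. There are two \emph{sectors}: the unramified one, with $S^0=S$, and the ramified one, with $S^q=S^G$ for $q\neq0$. Suppose given:
\begin{itemize}
\item a $G$-invariant vector $f=(f_s(z))_{s\in S}$ of invertible power series;
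\item in each sector, a $G$-invariant matrix $E(z,w)=E(w,z)^T$ of power series indexed by $S^q$, called the \emph{kernel};
\item for each marking, a vector $\phi_i(z)$ of power series indexed by $S^{a_i}$, called a \emph{leg}.
\end{itemize}
A \emph{coloring} at a point of $\HH_\Gamma$ is an equivariant map $\sigma:\bigsqcup_v\pi_0(P_v)\to S$. Define
\[
\Omega^E(\phi_1,\ldots,\phi_n)=\sum_\Gamma\Big[\Gamma,\ \sum_\sigma\prod_v\kappa_v(f_{\sigma(v)})\prod_i\phi_{i,\sigma(i)}(\psi_i)\prod_{e=(h,h')}E_{\sigma(h),\sigma(h')}(\psi_h,\psi_{h'})\Big].
\]
Here $\sigma(v)$ is the color of any component of $P_v$, and $\sigma(i)$ is the color at the chosen point. The colors $\sigma(h),\sigma(h')$ are taken at the two branches of any one node above $e$.

In each degree, $\Omega^E$ is a linear combination of finitely many fixed Chow classes. When the data depend on parameters, statements such as ``$\Omega^E$ is a polynomial'' refer to its coordinates in a basis of their span. Note that passing to $f(\tau z)$, $\phi_i(\tau z)$, $\tau E(\tau z,\tau w)$ multiplies the degree-$d$ part by $\tau^d$.

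\begin{lemma}\label{kernel}
For a second kernel $F$, we have $\Omega^{E+F}=\sum_\Gamma[\Gamma,\prod_v\Omega^E_v]$, where the legs of the graph sums $\Omega^E_v$ at the two halves of each edge are supplied by the tensor $F$.
\end{lemma}

\begin{proof}
Expand each edge factor, and group the terms according to the graph obtained by contracting the edges that carry $E$. The product $\prod_v\Omega_v^E$ is defined after choosing a node above each edge, and it descends to $\HH_\Gamma$ because $F$ is invariant.
\end{proof}

\begin{lemma}\label{push}
Let $\pi$ forget an unramified marking carrying a $G$-invariant leg $\chi$, above which no point is chosen. Write $\chi_s/f_s=\theta_s+z\theta_s^+(z)$ and $\Theta=\diag(\theta_s)$. Then $\pi_*\Omega^E(\phi_1,\ldots,\phi_n,\chi)$ is the first-order variation of $\Omega^E(\phi_1,\ldots,\phi_n)$ under
\begin{align*}
\delta f_s&=-\theta_s^+f_s,\\
\delta\phi&=\Theta\frac{\phi(z)-\phi(0)}z+E(z,0)\Theta\phi(0),\\
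\delta E&=\Theta\frac{E(z,w)-E(0,w)}z+\frac{E(z,w)-E(z,0)}w\Theta+E(z,0)\Theta E(0,w).
\end{align*}
\end{lemma}

\begin{proof}
On coarse curves, $\pi$ is the base change of $\M_{g,n+1}\to\M_{g,n}$. Our normalization of $[\Gamma,\alpha]$ therefore lets us use the usual pushforward rules.

Suppose the last marking lies on a vertex of color $s$ that remains stable. Since $\kappa_k=\pi^*\kappa_k+\psi_{n+1}^k$, the vertex factor times the last leg is $\pi^*\kappa_v(f_s)\cdot(\chi_s/f_s)(\psi_{n+1})$. The part divisible by $\psi_{n+1}$ pushes forward to the variation $\delta f$. The constant $\theta_s$ gives the three difference quotients, by the string equation.

Otherwise the marking lies on a trivalent rational vertex, which contributes $\chi_s(0)/f_s(0)=\theta_s$ and is contracted. If its other two half-edges have monodromies $\pm q$, its color ranges over $S^q$. This gives the last term of $\delta\phi$ when the vertex joins an edge to a marking, and the last term of $\delta E$ when it joins two edges.
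\end{proof}

\subsection{Stationary phase}
Let $W$ be a polynomial on $\C^m$ with a nondegenerate critical point $s$. For a polynomial $p$, let $I_s(p)$ be the formal Gaussian expansion at $s$ of
\[
(2\pi z)^{-m/2}\int p\;e^{-(W-W(s))/z}\,dy .
\]
This is a power series in $z$ with constant term $p(s)/\sqrt{\det W''(s)}$. Its coefficients depend analytically on $W$, and the coefficient of $z^k$ involves only the $2k$-jet of $p$ at $s$. It obeys the usual rules for products and changes of variables. Moreover, if $W$ depends on a parameter $\beta$ and $p$ does not, then
\begin{equation}\label{parts}
I_s(p\,\partial_jW)=zI_s(\partial_jp),\qquad
z\,\partial_\beta I_s(p)=(\partial_\beta W)(s)\,I_s(p)-I_s(p\,\partial_\beta W).
\end{equation}
For a set $S$ of critical points, write $I(p)=(I_s(p))_{s\in S}$. We always take $f=I(1)$. To an invertible matrix $\Phi(z)$ of power series we attach
\[
E_\Phi(z,w)=\frac{1-\Phi(z)\Phi(-w)^{-1}}{z+w}.
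\]
Square roots of Hessians are chosen $G$-invariantly. Another such choice changes the graph sum in the next lemma at most by a sign.

\subsection{Three models}
Consider the following polynomials $W_r$ and $Q$:
\[
\begin{array}{c|c|c}
r&W_r&Q\\ \hline
1&3x^2-2x^3&x\\
2&2x^2-x^4&x^2\\
3&3xy-x^3-y^3&xy
\end{array}
\]
The group $G$ acts by $x\mapsto\omega x$ and $y\mapsto\omega^{-1}y$, where $\omega=e^{2\pi i/r}$. The critical set consists of the origin, where $W_r=Q=0$, and an orbit of $r$ points, where $W_r=Q=1$. The Hessian determinant on that orbit is $-r$ times its value at the origin.

\begin{lemma}\label{model}
Let $\Phi$ have columns $I(1)$, $I(Q)$ and, for $r>1$, the vectors $I(\ell)$ for the coordinate functions $\ell$. Take the kernel $E_\Phi$ in the unramified sector and $0$ in the ramified sector. Take the legs $I(1)$, $1$, $I(1-2Q)$ for $b_i=0,\frac12,1$, respectively. Then the graph sum is a nonzero multiple of $\R_{g,\ba,\bb}$.
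\end{lemma}

\begin{proof}
At a critical point with value $u$, we have $z^2I(p)'=I(pW_r)-(u+\frac m2z)I(p)$, where the prime is $\partial_z$. For $r=1$, use $W_1=Q+\frac{2x-1}6\partial_xW_1$ and $I(x^2)=I(x)$. For $r>1$, use $W_r=Q+\mu\sum_\ell\ell\,\partial_\ell W_r$ together with $I(\ell Q)=I(\ell)$ and $I(Q^2)=I(Q)-\mu zI(1)$, which follow from \eqref{parts}. In all cases, integration by parts gives
\begin{gather*}
z^2I(1)'=I(Q)-(u+\mu z)I(1),\qquad z^2I(\ell)'=(1-u)I(\ell),\\
z^2I(Q)'=(1-u+\mu z)I(Q)-\mu zI(1).
\end{gather*}
Hence the vectors $I(\ell)$ are independent of $z$. They span the sum of the nontrivial characters in $\C^S$.

Put $F_0=I(1)$, $F_1=I(1-2Q)$ and $\zeta=1-2u$. Then
\[
z^2F_0'=\tfrac12(\zeta F_0-F_1)-\mu zF_0,\qquad z^2F_1'=\tfrac12(\zeta F_1-F_0)+\mu zF_1 .
\]
Comparing coefficients gives $F_{b,s}=\nu_s\zeta^bA_b(\zeta z)$ for a constant $\nu_s$. After an overall rescaling, $\nu_s=1$ at the origin and $\nu_s^2=-1/r$ on the other orbit. The same equations show that $A_0(z)A_1(-z)+A_1(z)A_0(-z)$ is constant, hence equal to $2$. Thus $F_0(-z)^TF_1(z)=2$ and $F_b(-z)^TF_b(z)=0$. If $\Pi$ is the projection onto invariant vectors, it follows that
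\[
\Phi(z)\Phi(-w)^{-1}=1-\Pi+\tfrac12\big(F_0(z)F_1(w)^T+F_1(z)F_0(w)^T\big).
\]
Since $\Pi_{ss'}=\nu_s\nu_{s'}(\zeta+\zeta')/2$, the edge factor is $\nu_s\nu_{s'}\Delta_e$.

Every $P_v$ has one coloring by the origin. It has $r$ colorings by the other orbit if it is trivial, and none otherwise. In the latter colorings, the powers of $\nu_s$ at $v$ multiply to $(-r)^{g(v)-1}$. This gives the weights $w_v$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $r\in\{2,3\}$. We construct a graph sum that depends polynomially on two parameters, and we find $\R^d$ as the leading coefficient of an apparent pole.

\subsection{A deformation}
Let $G$ permute the variables $y_j$, $j\in G$, cyclically. For $t>0$ and real $\beta$, put
\[
W=\sum_j\Big(\frac{y_j^3}3-ty_j\Big)+\frac\beta2\Sigma^2,\qquad \Sigma=\sum_jy_j .
\]
For each $\epsilon\in\{\pm1\}^G$ there is a critical point $y_j=\epsilon_jy$, where $y$ is the positive root of
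\begin{equation}\label{crit}
y^2+\beta\Big(\sum_j\epsilon_j\Big)y-t=0 .
\end{equation}
These $2^r$ points are distinct. By B\'ezout's theorem they are nondegenerate and form the whole critical set $S$. In the ramified sector, we define $I(p)$ using the restriction of $W$ to the diagonal line, whose critical set is $S^G$. At $\beta=0$ we choose the square roots of the Hessians of $W$ as products of one-variable square roots, and we extend them analytically.

In each sector, let $\Phi$ have columns $I(p)$, with $p$ ranging over the squarefree monomials in the $m$ variables ($m=r$ or $m=1$). Let $\Lambda$ be their $\C[t,\beta,z]$-span. As $\partial_jW$ has leading term proportional to $y_j^2$, equation \eqref{parts} shows that $\Lambda$ contains $I(p)$ for every polynomial $p$. In particular, $\Phi(0)$ is invertible, and
\begin{equation}\label{ode}
z\,\partial_\beta\Phi=\Theta\Phi-\Phi\,C(z),\qquad \Theta=\diag\big(\Sigma(s)^2/2\big),
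\end{equation}
for a matrix $C(z)=C(0)+zC_+(z)$ over $\C[t,\beta,z]$. Setting $z=0$ gives $\Theta\Phi(0)=\Phi(0)C(0)$.

Give $y_j,\beta,t,z$ the weights $1,1,2,3$. For a monomial $p$, the vector $I(p)$ is homogeneous of weight $\deg p-m/2$. We will use the following observation twice.
\begin{itemize}
\item[(H)] A homogeneous analytic function on the half-plane $t>0$ is a polynomial if all its $\beta$-derivatives at $\beta=0$ are polynomials in $t$.
\end{itemize}
Indeed, all but finitely many of these derivatives have negative weight and so vanish.

\begin{lemma}\label{pairing}
The matrix $\eta=\Phi(-z)^T\Phi(z)$ is independent of $z$, and both $\eta$ and $\eta^{-1}$ have entries in $\C[t,\beta]$.
\end{lemma}

\begin{proof}
The substitution $y=\sqrt t\,(1-2x)$ turns $y^3/3-ty$ into $\frac43t^{3/2}W_1$ plus a constant. By the proof of Lemma \ref{model}, $\eta|_{\beta=0}$ is therefore a nonzero constant times a tensor power of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By \eqref{ode},
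\[
z\,\partial_\beta\eta=C(-z)^T\eta-\eta\,C(z),
\]
so (H) applies to every coefficient of $\eta$. The $(p,p')$ entry has weight $\deg p+\deg p'-m$. This is less than the weight of $z$ unless $m=3$ and $p=p'=y_0y_1y_2$. That entry has weight $3$ and is even in $z$, so it too is independent of $z$. Finally, $\det\eta$ has weight zero, so it is a nonzero constant.
\end{proof}

Consequently $\Phi(-w)^{-1}=\eta^{-1}\Phi(w)^T$, and $E=E_\Phi$ is symmetric. It is $G$-invariant because $G$ permutes the squarefree monomials.

\subsection{The $3$-spin relations on the cover}
The one substantial input is the following theorem, proved in cohomology in \cite{PPZ} and in the Chow ring in \cite[Theorem 1]{JandaChow}: \emph{for $r=1$, the class $\R^d$ vanishes on $\M_{g,n}$ if $3d>g-1+\sum b_i$.} (Our class differs from theirs by a nonzero factor in each degree.) For $r=1$, reversing all signs $\zeta_v$ also shows that $\R^d=0$ when $g-1+\sum b_i-3d$ is odd.

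Let $\Phi_1$ be the matrix with columns $I(1),I(y)$ for the one-variable function $y^3/3-ty$, and let $\Omega_1$ be the associated graph sum on $\M_{g,n}$. By Lemma \ref{model}, its degree-$d$ part with legs $I(y^{b_i})$ is a constant times $t^{(g-1+\sum b_i-3d)/2}\R^d$. So $\Omega_1$ is a polynomial in $t$.

\begin{lemma}\label{base}
At $\beta=0$, the graph sum $\Omega^E$ with legs in $\Lambda$ is a polynomial in $t$.
\end{lemma}

\begin{proof}
Multiplying a leg by $z$ multiplies the sum by a psi class, so we may take the legs to be columns of $\Phi$. Mark all points of $P$ above the markings. We claim that $\Omega^E$ is, up to a constant, the pullback of the product of the classes $\Omega_1$ of the connected components of $P$.

Equivariant colorings by $S=\{\pm1\}^G$ are the same as arbitrary colorings by $\{\pm1\}$. The kappa classes of a component of $P_v$, including $\kappa_0$, are those of $C_v$ multiplied by its degree. Hence the vertex factors agree. In the unramified sector $\Phi=\Phi_1^{\otimes r}$. In the ramified sector $\Phi(z)=r^{-1/2}\Phi_1(z/r)$, with the corresponding choice of square roots, and the psi class at a ramification point of $P$ is $\psi/r$. Hence the legs agree.

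For the edges, write $N=\Phi_1(\psi)\Phi_1(-\psi')^{-1}$ and $E_1=(1-N)/(\psi+\psi')$. Above an unramified node of $C$ lie $r$ nodes of $P$ with the same smoothing parameter. A graph for $P$ contributing to this edge selects a nonempty subset $J$ of them, and the colors agree across the others. By the excess intersection formula (see \cite{SvZ}), the total is
\[
\sum_{J\ne\emptyset}(-\psi-\psi')^{|J|-1}E_1^{\otimes J}\otimes1^{\otimes J^c}=\frac{1-N^{\otimes r}}{\psi+\psi'}=E(\psi,\psi').
\]
Above a ramified node lies one node of $P$, whose smoothing parameter is a local coordinate on $\HH_{g,\ba}$. It contributes $E_{\Phi_1}(\psi/r,\psi'/r)=rE(\psi,\psi')$, and the factor $r$ is the one in $m_\Gamma$.
\end{proof}

\subsection{Polynomiality}

\begin{proposition}\label{poly}
The graph sum $\Omega^E$ with legs in $\Lambda$ is a polynomial in $t$ and $\beta$.
\end{proposition}

\begin{proof}
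Apply Lemma \ref{push} with $\chi=I(\Sigma^2/2)$, so that $\Theta$ is as in \eqref{ode}. By \eqref{parts}, $\delta f=\partial_\beta f$. Put $N(z,w)=\Phi(z)\Phi(-w)^{-1}$. Substituting $E=(1-N)/(z+w)$ and using $\Theta\Phi(0)=\Phi(0)C(0)$, we find
\[
\delta\Phi=\frac{\Theta\Phi(z)-\Phi(z)C(0)}z,\qquad
\delta E=-\frac{\Theta N/z+N\Theta/w}{z+w}+\frac{\Phi(z)C(0)\Phi(-w)^{-1}}{zw}.
\]
On the other hand, \eqref{ode} gives
\[
\partial_\beta N=\frac{\Theta N}z+\frac{N\Theta}w-\Phi(z)\Big(\frac{C(z)}z+\frac{C(-w)}w\Big)\Phi(-w)^{-1}.
\]
Therefore
\[
\partial_\beta\Phi-\delta\Phi=-\Phi(z)C_+(z),\qquad
\partial_\beta E-\delta E=\Phi(z)\,\frac{C_+(z)-C_+(-w)}{z+w}\,\eta^{-1}\Phi(w)^T .
\]
The first difference has columns in $\Lambda$, and the second lies in $\Lambda\otimes\Lambda$.

By Lemmas \ref{kernel} and \ref{push}, $\partial_\beta\Omega^E$ is thus the sum of a forgetful pushforward, of terms with one leg changed, and of pushforwards along one-edge gluing maps. All are formed from graph sums $\Omega^E$ with legs in $\Lambda$. Starting from Lemma \ref{base}, induction on $k$, for all $g$, $\ba$ and legs at once, shows that $\partial_\beta^k\Omega^E|_{\beta=0}$ is a polynomial in $t$. When the legs are columns of $\Phi$, each graded part of $\Omega^E$ is homogeneous, so (H) applies.
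\end{proof}

\subsection{Isolating the colliding critical points}
Set $\beta=1$ and let $t\to0$. By \eqref{crit}, the critical points tending to the origin are those with $\sum\epsilon_j\ge0$. They form a set $S'$ consisting of one fixed point and one free orbit. Write $y_j=\Sigma/2+(-1)^jX$ for $r=2$, and $y_j=\Sigma/3+\omega^jX+\omega^{-j}Y$ for $r=3$. Then
\begin{equation}\label{coords}
W=\frac{\Sigma^2}2-t\Sigma+
\begin{cases}\Sigma^3/12+\Sigma X^2,&r=2,\\ \Sigma^3/27+2\Sigma XY+X^3+Y^3,&r=3.\end{cases}
\end{equation}
At $t=0$, the local Jacobian algebra at the origin is spanned by $1,X,X^2$ or by $1,X,Y,XY$, respectively. Let $\Phi'$ be the square matrix whose columns are the vectors $I(p)|_{S'}$ for these monomials. In the ramified sector the origin is a nondegenerate critical point at $t=0$, and we let $\Phi'$ be the $1\times1$ matrix $I(1)|_{S'}$.

\begin{lemma}\label{local}
The matrices $\Phi'$ are invertible. Let $E'$ be the average of $E_{\Phi'}$ over $G$ and over the transposition $E(z,w)\mapsto E(w,z)^T$. Then the graph sum $\Omega'$ for $S'$, with kernel $E'$ and legs $I(p)|_{S'}$ for $p\in\C[t,y_j]$, has no pole at $t=0$.
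\end{lemma}

\begin{proof}
All coefficients are algebraic in $t$, so we regard them as Puiseux series. Let $\O=\C[[t]]$, and let $\hat\Lambda$ be the $\O[[z]]$-span of the columns of $\Phi$. It is $z$-adically closed.

We claim that $\hat\Lambda=\hat\Lambda'\oplus\hat\Lambda''$, with summands supported on $S'$ and on its complement $S''$. Let $J\subset\O[y_j]$ be the Jacobian ideal. The finite $\O$-algebra $\O[y_j]/J^k$ is a product of local rings. Let $\varepsilon_k$ represent the idempotent of the factor at the origin. It agrees to order $k$ with $1$ at the points of $S'$, and with $0$ at those of $S''$. Hence $I(\varepsilon_kp)$ converges $z$-adically to the projection of $I(p)$ onto the coordinates in $S'$, which proves the claim.

The module $\hat\Lambda'/z\hat\Lambda'$ is the factor of $\O[y_j]/J$ at the origin. By Nakayama's lemma, the columns of $\Phi'$ generate $\hat\Lambda'$. Counting ranks shows that they form a basis, so $\Phi'(0)$ is invertible. Adding a basis of $\hat\Lambda''$ gives a block diagonal matrix $\Phi B$, with $B$ invertible over $\O[[z]]$. Then
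\[
E_{\Phi B}-E=\Phi(z)\,\frac{1-B(z)B(-w)^{-1}}{z+w}\,\eta^{-1}\Phi(w)^T
\]
lies in the completed tensor square of $\hat\Lambda$. This remains true after replacing $E_{\Phi B}$ by its average $\tilde E$. By Proposition \ref{poly} and Lemma \ref{kernel}, $\Omega^{\tilde E}$ has coefficients in $\O$ for all legs in $\hat\Lambda$.

Since $\tilde E$ is block diagonal, a contributing coloring takes all its values in $S'$ or all in $S''$. For $n>0$ and legs in $\hat\Lambda'$, we conclude that $\Omega^{\tilde E}=\Omega'$. The case $n=0$ follows from $\pi_*\Omega'(zf)=(2g-2)\Omega'$, which is a case of Lemma \ref{push}.
\end{proof}

\subsection{The relations}

\begin{proof}[Proof of Theorem \ref{main}]
Make the substitutions
\[
\begin{array}{llll}
r=2:&\tau=t^2/2,&X=t^{1/2}x,&\Sigma=t(1-x^2+\xi),\\[2pt]
r=3:&\tau=8t^3/27,&(X,Y)=-\frac23t\,(x,y),&\Sigma=t+\sqrt{2\tau}\,\xi .
\end{array}
\]
By \eqref{coords}, up to a term depending only on $t$,
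\[
W=\tau\big(\xi^2+W_r+O(t^{1/2})\big).
\]
The points of $S'$ converge in the new coordinates to the $r+1$ nondegenerate critical points of $\xi^2+W_r$. The Jacobian of the substitution is a constant times $\tau^{r/2-\mu}$. Hence, for a fixed polynomial $p$ in $x,y$,
\[
I(p)(\tau z)=c\,\tau^{-\mu}\big(I^{W_r}(p)(z)+o(1)\big),\qquad c\ne0,
\]
coefficient by coefficient, where $I^{W_r}$ is the expansion for the model.

Rescaling the columns of $\Phi'$ does not change $E_{\Phi'}$. So in the unramified sector, $\tau E'(\tau z,\tau w)$ converges to the kernel of Lemma \ref{model}, which is already invariant and symmetric. In the ramified sector, $\Phi'$ is a unit of $\O[[z]]$. There the rescaled kernel tends to zero, and $I(1)(\tau z)$ tends to a nonzero constant.

Take the leg $I(1)$ if $b_i\in\{0,\frac12\}$. If $b_i=1$, take $I(t-2X^2)$ for $r=2$ and $I(\frac49t^2-2XY)$ for $r=3$. In both cases, the polynomial is a constant times $\tau^{2\mu}(1-2Q)$. Thus the $i$th leg contributes $\tau^{\mu(2b_i-1)}$, and the vertices contribute $\tau^{\mu(2g-2+n)}$. As $2\mu=(r-1)/r$, these exponents add up to $D$. By Lemma \ref{model}, the degree-$d$ part of $\Omega'$ is
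\[
c'\,\tau^{D-d}\big(\R^d_{g,\ba,\bb}+o(1)\big),\qquad c'\ne0 .
\]
It has no pole by Lemma \ref{local}, so $\R^d_{g,\ba,\bb}=0$ for $d>D$.
\end{proof}

\section{Proofs of Theorems \ref{essential} and \ref{optimal}}\label{sharp}

\subsection{Hodge integrals}
For $h\ge1$, the product of $\lambda_h\lambda_{h-1}$ with the psi classes of all but at most one marking vanishes on every boundary divisor of $\M_{h,N}$. A cohomology class that vanishes on $\Mo_{h,N}$ is pushed forward from these divisors, so such products detect classes in $H^*(\Mo_{h,N})$. We use the formula \cite{GP,LX}
\begin{equation}\label{faber}
\int_{\M_{h,N}}\lambda_h\lambda_{h-1}\prod_i\psi_i^{k_i}=C_h\frac{(2h-3+N)!}{\prod_i(2k_i-1)!!},\qquad C_h\ne0,
\end{equation}
for $\sum k_i=h-2+N$ and all $k_i>0$. By the string equation, it remains valid when one $k_i$ is zero, with $(-1)!!=1$. For $h=1$ this last case is the dilaton equation.

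For $F=\sum F_kz^k$, put $\hat F(s)=\sum 2^kF_k\,s^{2k+1}/(2k+1)!!$, so that $(\widehat{zF})'=2s\hat F$. If $f(0)=1$, then
\[
\kappa(f)=\sum_{m\ge0}\frac1{m!}\,\pi_{m*}\prod_{j=N+1}^{N+m}\psi_j\big(1-f(\psi_j)\big),
\]
where $\pi_m$ forgets $m$ markings. Applying \eqref{faber} and summing the binomial series gives
\begin{equation}\label{residue}
\int_{\M_{h,N}}\lambda_h\lambda_{h-1}\,\kappa(f)\prod_iF_i(\psi_i)\ \doteq\ \Res_{s=0}\frac{s^{1-N}\prod_i\hat F_i'}{\hat f^{\,2h-2+N}}\,ds .
\end{equation}
Here $\doteq$ denotes equality up to a nonzero constant. The formula applies to any linear combination of products $\prod F_i(\psi_i)$ in which each monomial omits at most one marking.

Define classes $K_e$ by $\kappa(1-\epsilon z)=\sum K_e\epsilon^e$. To insert $K_e$, we take $f=(1-\epsilon z)A_0$ and extract the coefficient of $\epsilon^e$. Up to a nonzero constant, this multiplies the form in \eqref{residue} for $f=A_0$ by $(\widehat{zA_0}/\hat A_0)^e$.

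Now put $s=\sin r\varphi$, $v=\sin\varphi$ and $x=v^2$. The identity
${}_2F_1(a,1-a;\frac32;\sin^2\theta)=\frac{\sin(1-2a)\theta}{(1-2a)\sin\theta}$ gives
\[
\hat A_0=rv,\qquad \hat A_{1/2}=s,\qquad \hat A_1=\frac r{2r-1}\sin(2r-1)\varphi .
\]
Write $U_b=\hat A_b/\hat A_0$, $\ \widehat{zA_0}/\hat A_0\doteq xV$, and $s\,ds\doteq Tv\,dv$. Then $U_0=1$, and
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
r&U_{1/2}&U_1&V&T\\ \hline
2&\sqrt{1-x}&1-\frac43x&1-\frac65x&1-2x\\
3&1-\frac43x&1-4x+\frac{16}5x^2&1-\frac{16}5x+\frac{16}7x^2&(1-4x)(1-\frac43x)
\end{array}
\]
For $r=2$, the number of ramified markings is even. So in both cases $U=V^e\prod_iU_{b_i}$ is a polynomial in $x$ of degree $(r-1)(e+\sum b_i)$.

\begin{proof}[Proof of Theorem \ref{essential}]
Let $d\le\min(D,g-2)$ and $e=g-2-d$. On connected covers of smooth curves, $\R$ is the pullback of $\kappa(A_0)\prod A_{b_i}(\psi_i)$. By \eqref{residue}, its pairing with $K_e\psi_1\cdots\psi_n\lambda_g\lambda_{g-1}$ is a nonzero multiple of $[x^d]\,UT$. The coefficients of $UT$ strictly alternate in sign, and $d\le\deg UT$ is equivalent to $d\le D$. Hence $\R^d\ne0$.

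Next let $D<d\le g-1$, and put $h=g-1$ and $e=g-1-d$. We have $\alpha_q=0$ for $q\ne0$. The coefficient $\alpha_0$ is the degree-$(d-1)$ part of $\kappa(A_0)\,\Delta\prod A_{b_i}(\psi_i)$, where
\[
(\psi+\psi')\Delta=1-\tfrac12\big(A_0(\psi)A_1(\psi')+A_1(\psi)A_0(\psi')\big).
\]
Pair $\alpha_0$ with $K_e(\psi+\psi')\psi_1\cdots\psi_n\lambda_h\lambda_{h-1}$. We have
\[
(1-\hat A_0'\hat A_1')\frac{ds}s=\frac{r\sin^2(r-1)\varphi}{\sin r\varphi\,\cos r\varphi}\,d\varphi\ \doteq\ \frac{v\,dv}{(1-x/x_1)(1-x/x_2)},
\]
with $(x_1,x_2)=(\frac12,1)$ for $r=2$ and $(\frac14,\frac34)$ for $r=3$. The inequality $d>D$ says that $\deg U<d$. By \eqref{residue} and partial fractions, the pairing is a nonzero multiple of
\[
[x^{d-1}]\frac{U}{(1-x/x_1)(1-x/x_2)}\ \doteq\ x_1^{-d}U(x_1)-x_2^{-d}U(x_2).
\]
The values of $U_{1/2}$, $U_1$, $V$ at $(x_1,x_2)$ are
\[
r=2:\ (\tfrac1{\sqrt2},0),\ (\tfrac13,-\tfrac13),\ (\tfrac25,-\tfrac15);\qquad
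r=3:\ (\tfrac23,0),\ (\tfrac15,-\tfrac15),\ (\tfrac{12}{35},-\tfrac4{35}).
\]
Thus $U(x_1)>0$ and $U(x_1)\ge|U(x_2)|$. Since $x_1<x_2$ and $d\ge1$, the pairing is nonzero.
\end{proof}

\subsection{Bounds in every genus}
From now on, $r\ge2$ is arbitrary and $n=0$. We restrict to the component $\HH$ of connected covers, which contains every $\mathcal D_q$.

\begin{proof}[Proof of Theorem \ref{optimal}(1) and (2)]
If $p\in\{2,3\}$ divides $r$, pull back the relations for $\Z_p$ along the map that takes a cover to its degree-$p$ quotient. This map sends $\mathcal D_0$ to $\mathcal D_0$ and $\mathcal D_1$ to $\mathcal D_1$, so Theorem \ref{essential} gives (1).

The upper bound in (2) holds because polynomials of degree at least $g-1$ in kappa and psi classes vanish in $H^*(\Mo_{g-1,2})$ \cite{Ionel}.

For the lower bound, let $\HH^\circ\subset\HH$ be the locus of smooth curves. We use two known results. First, for $k\le g-2$, the $k$th rational homology of the Torelli group is an algebraic representation of $\mathrm{Sp}_{2g}(\Z)$ \cite{Gaifullin}. (Transvections act on it unipotently because the complex of homologous curves is $(g-3)$-acyclic \cite{Minahan}; bounded generation and superrigidity then give algebraicity.) Second, in degrees at most $g-2$, the cohomology of $\mathrm{Sp}_{2g}(\Z)$ with algebraic coefficients is unchanged on passing to a subgroup of finite index \cite{Borel,Tshishiku}. By the Hochschild--Serre spectral sequence, $\mathrm{Sp}_{2g}(\Z/r)$ therefore acts trivially on the rational homology of the level-$r$ mapping class group in these degrees. Hence $H^k(\HH^\circ)=H^k(\Mo_g)$ for $k\le g-2$.

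Consider a relation of degree $d\le\frac12(g-1)$. After subtracting a multiple of the pullback of its pushforward to $\M_g$, its interior coefficient is zero. Remove the curves with two or more nodes. By the Gysin sequence, the coefficients $m_\Gamma\alpha_\Gamma$ of the one-edge graphs are then the residues of a class in $H^{2d-1}(\HH^\circ)$. Since $2d-1\le g-2$, this class comes from $\Mo_g$. Its residues are thus $m_\Gamma$ times pullbacks of residues on $\M_g$, so $\alpha_q$ is independent of $q$.
\end{proof}

\subsection{Test families}
For $u,u',w\in\Z_r$, define the formal sum
\[
\ell(u,u',w)=[u+u']+[w-u]+[w-u']-[u]-[u']-[w]-[w-u-u'].
\]
It records the degrees of the boundary divisors on a family in which one four-pointed rational component varies. The negative terms are the monodromies, up to sign, at its four nodes. The positive terms are those at the three nodes that it can acquire. We evaluate even functions on $\ell$ by linearity. The class $\kappa_1$ has degree $1$ on the family. All degrees are divided by the degree of the family of covers over the family of curves.

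\begin{proof}[Proof of Theorem \ref{optimal}(3)]
\emph{Genus two.} Let $r$ be prime to $6$ and $d=1$, so that $\alpha_q$ is an even scalar function of $q$. Take a varying rational curve with two nodes of unit monodromies $u,u'$. The relation gives
\[
\alpha_{u+u'}+\alpha_{u-u'}-2\alpha_u-2\alpha_{u'}=\text{constant},
\]
where the constant comes from $\kappa_1$ and from the separating divisor with connected covers on both sides. Adding a constant to $\alpha$, we may assume that the right side is zero.

Taking $u'=u$ shows that $\alpha_u-\alpha_0/3$ is multiplied by $4$ when $u$ is doubled, so it vanishes. Taking $(u,u')=(2,1)$ then gives $\alpha_0=0$, since $3$ is a unit. Finally, by the Chinese remainder theorem, every $q$ is a sum $u+u'$ with $u$, $u'$ and $u-u'$ all units. So $\alpha=0$.

\emph{Genus four.} Let $r$ be odd and $d=2$. Write $\alpha_q=k(q)\kappa_1+p(q)\psi+p(-q)\psi'$, with $k$ even. Let $M(q,q')$ be the coefficient of the stratum with one vertex, two loops of monodromies $q,q'$, and connected $P_v$. It is symmetric, and even in each variable.

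Join three four-pointed rational curves in a triangle, with two nodes between each pair. Let the first two components vary independently. Orienting the triangle cyclically, assign monodromies
\[
(u,u'),\qquad(w',\,u+u'-w'),\qquad(w,\,u+u'-w)
\]
to the three pairs of nodes, beginning with the pair that joins the two varying components. Assume that $u$ and $w$ are units. Put $\ell=\ell(u,u',w)$ and $\ell'=\ell(u,u',w')$.

Every node in this family is nonseparating. Among pairs consisting of a node of $\ell$ and a different node of $\ell'$, only the two new nodes of monodromy $u+u'$ together separate the curve. Since $u$ and $w$ are units, all strata that contribute have connected $P_v$. By the excess formula, integrating the relation gives
\begin{equation}\label{test}
k(\ell)+k(\ell')+M(\ell,\ell')+m(u)+m(u')=B(u+u').
\end{equation}
Here $m(q)=-p(q)-p(-q)-M(q,q)$ accounts for the two nodes common to $\ell$ and $\ell'$. The function $B$ accounts for the interior term and the separating pair.

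Suppose first that $u'$ is also a unit, and set $F(q)=k(q)+M(\ell,q)$. By \eqref{test},
\[
F(w'-u)+F(w'-u')-F(w')-F(w'-u-u')
\]
is independent of $w'$. Its sum over $w'$ is zero, so it vanishes, and the Fourier transform shows that $F$ is constant. The coefficients of $\ell$ sum to $-1$. Hence, for fixed $q'$, the even function
\[
H(q)=M(q,q')-M(q,0)-k(q')+k(0)
\]
vanishes on $\ell(u,u',w)$ for all units $u,u',w$.

From $\ell(u,u,u)$ we get $H(2u)+2H(0)=4H(u)$. As in genus two, $H$ therefore takes a constant value $H_1$ on units. From $\ell(u,u,-u')$ we get
\[
H(2u+u')-2H_1=2\big(H(u+u')-2H_1\big).
\]
Every element of $\Z_r$ is a sum of two units, so considering the maximum of $|H-2H_1|$ gives $H=2H_1$. Evaluating at a unit gives $H=0$. By symmetry, $M(q,q')=k(q)+k(q')+\text{constant}$.

Now let $u'$ be arbitrary. Equation \eqref{test} says that $m(u)+m(u')$ depends only on $u+u'$. Comparing $(1,q)$ with $(-1,q+2)$ shows that $m$ is constant. Thus, for each $q$, there are scalars $\xi,\xi'$ with
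\[
\alpha_q-\alpha_0=\xi(\kappa_1-\psi-\psi')+\xi'(\psi-\psi').
\]
Restricting the relation to the interiors of $\mathcal D_q$ and $\mathcal D_0$ and subtracting, we obtain $(\psi+\psi')(\alpha_q-\alpha_0)=0$ on $\Mo_{3,2}$. By \eqref{faber}, pairing with $\psi\lambda_3\lambda_2$ and $\psi'\lambda_3\lambda_2$ gives $192\xi\mp32\xi'=0$. Hence $\alpha_q=\alpha_0$.
\end{proof}

The last assertion of Theorem \ref{optimal} follows. A constant smaller than $c_r$ would require an essential relation with $(g,d)=(3,1)$, $(4,2)$ or $(2,1)$, according as $c_r=\frac12$, $\frac23$ or $1$.

\end{document}
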